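# A short proof of existence, uniqueness and stability of bistable fronts with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the theorem of Mielke and Reichelt on traveling fronts in a bistable reaction–diffusion equation with a nonnegative memory kernel. The front and its speed come from one application of Schauder's theorem to the slope of the profile, viewed as a function of its height. One squeezing argument then gives uniqueness and global stability, both for their auxiliary equation and for the memory equation itself.

## 1. Introduction

Consider the equation

$$
u_t=Du_{xx}+f(u)+\int\big[u(t-\tau,x)-u(t,x)\big]\,\mu(d\tau),\qquad t>0,\ x\in\mathbb R, \tag{1}
$$

with $D>0$. We assume throughout that:

- $f\in C^1(\mathbb R)$ has exactly three zeros $u_-<u_{\rm m}<u_+$, and $f'(u_\pm)<0$;
- $\mu$ is a nonnegative Borel measure on $[0,\infty)$ with $\gamma:=\int\mu(d\tau)<\infty$ and $m:=\int\tau\,\mu(d\tau)<\infty$.

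The equation of Mielke and Reichelt [MR] is the case $f(u)=F(u)+\gamma u$, $\mu=\gamma\Gamma(\tau)\,d\tau$. Their hypotheses (H1) and (H2) imply ours for every $\gamma\in[0,\gamma_*]$.

A *front* is a pair $(c,U)\in\mathbb R\times C^2(\mathbb R)$ such that

$$
DU''+cU'+f(U)+\int\big[U(z+c\tau)-U(z)\big]\mu(d\tau)=0,\qquad U(\pm\infty)=u_\pm . \tag{2}
$$

The equation in (2) says that $U(x-ct)$ solves (1). It also says that $U(x-ct)$ solves the auxiliary equation of [MR],

$$
u_t=Du_{xx}+f(u)+\int\big[u(t,x+v\tau)-u(t,x)\big]\mu(d\tau), \tag{3}
$$

with parameter $v=c$.

By a *solution* we mean a bounded solution in the sense of Duhamel's formula, which includes bounded classical solutions. Its *data* are its values for $t\le0$ in (1), and for $t=0$ in (3). It is *front-like* if there are constants $\alpha_\pm$ such that, at all these times,

$$
\limsup_{x\to-\infty}u(t,x)\le\alpha_-<u_{\rm m}<\alpha_+\le\liminf_{x\to+\infty}u(t,x).
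$$

We write $\|\cdot\|$ for the supremum norm.

**Theorem.**

**(a)** *There is a front $(c,U)$ with $U'>0$ and $U'(\pm\infty)=0$.*

**(b)** *Every front, monotone or not, equals $(c,U(\cdot+\xi))$ for some $\xi\in\mathbb R$.*

**(c)** *The front is asymptotically stable for (1), in the following sense. There is $C$ such that, for small $\epsilon$, a solution whose data lie within $\epsilon$ of $U(x-ct)$ stays within $C\epsilon$ of it. For every front-like solution $u$ there is $\xi\in\mathbb R$ with*

$$
\|u(t,\cdot)-U(\cdot-ct+\xi)\|\to0\qquad(t\to\infty). \tag{4}
$$

**(d)** *The same holds for (3) with $v=c$. In this case the norm in (4) is $O(e^{-\kappa t})$, with $\kappa>0$ independent of $u$.*

This contains the main theorem of [MR, §2.5]. There $\mathtt C(\gamma,v)$ denotes the speed of the front of (3). Thus $v=\mathtt C(\gamma,v)$ means exactly that (2) is solvable with $c=v$, and (a) and (b) show that this equation has a unique solution. The stability that the proof in [MR] supplies is the exponential estimate in (d). Part (c) is stability for the memory equation itself.

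### Previous results and proofs

The case $\mu=0$ is classical; see Fife and McLeod [FM]. For a single delay, fronts were studied by Schaaf [S], and their global stability was proved by Smith and Zhao [SZ]. Nonlocal delays were treated by Ma and Wu [MW] and by Wang, Li and Ruan [WLR].

The proof in [MR] starts from Chen's existence, uniqueness and stability theorem for nonlocal equations [C]. That theorem is applied to (3) for every $v$, and its proof has to be re-inspected because the kernel is not smooth. The authors then bound $\mathtt C$ with explicit barriers, prove its continuity by compactness and a nondegeneracy estimate, and prove its monotonicity.

For related equations, existence has also been obtained from the theory of monotone semiflows [FZ], by degree theory on bounded intervals followed by a limit [ADG], and, for a fractional memory kernel, by continuation [KI].

### What is new

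The main simplification is the existence proof in Section 2. It needs no auxiliary evolution, comparison principle, approximating problem or linearization. The speed is *defined* as the least one that keeps the kinetic energy $\frac12U'^2$ nonnegative. With this choice a compact convex set of Lipschitz functions is invariant, and every fixed point connects $u_-$ to $u_+$.

Using the slope as the unknown is classical without memory [FM]. Xu, Ji, Mei and Yin [XJMY] used it to compare solutions of a monostable delay equation. The invariance rests on the inequality behind Glaeser's square root lemma [G], which we prove where it is needed.

Section 3 is a short form of the barrier method of [FM] and the squeezing method of [C]. We combine its two estimates into one decreasing quantity, in the spirit of [HM], and measure the entire past by one number. This proves (c) and (d) together. I have not found (c) in the literature under a first moment assumption alone. In that generality an exponential rate is false; see the final remark.

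No result about traveling waves is quoted. Beyond elementary analysis, we use only Schauder's fixed point theorem and the heat kernel.

### Normalization

After affine changes of $u$ and $x$ we have $D=1$, $u_-=0$, $u_{\rm m}=\theta$ and $u_+=1$. Thus

$$
f>0\ \text{ on }(-\infty,0)\cup(\theta,1),\qquad f<0\ \text{ on }(0,\theta)\cup(1,\infty).
$$

The substitution $u\mapsto1-u(t,-x)$ replaces $f(u)$ by $-f(1-u)$ and reverses speeds. So we may also assume $\int_0^1f\le0$.

## 2. Existence

We look for $U$ as a solution of $U'=p(U)$. If $\varphi^p_s$ is the flow of the vector field $p$, then $U(z+s)=\varphi_s^p(U(z))$. Equation (2) therefore takes the form $\frac12p^2=P_{p,c}$, where

$$
R_{p,c}(u)=c\,p(u)+\int\big[\varphi^p_{c\tau}(u)-u\big]\mu(d\tau),\qquad
P_{p,c}(u)=\int_u^1\big(f+R_{p,c}\big).
$$

Let $W(u)=\int_u^1f$. This function increases on $[0,\theta]$, is positive on $[\theta,1)$, and has $W(0)\le0$. Set

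$$
p_0=\sqrt{2\max(W,0)},\qquad k=\int_\theta^1p_0>0,\qquad \bar c=-W(0)/k\ge0 .
$$

Choose $L>0$ with $L^2\ge\max_{[0,1]}|f'|+\bar cL+\gamma$, and let

$$
X=\{p\in C[0,1]:\ p\text{ is $L$-Lipschitz},\ \ p(1)=0,\ \ p\ge p_0\}.
$$

The set $X$ is convex and compact. It contains $L(1-u)$, because $W(u)\le\frac12L^2(1-u)^2$.

For $p\in X$ and $s\ge0$, the point $\varphi^p_s(u)$ lies in $[u,1]$. It is nondecreasing in $s$ and in $u$, and continuous in $(p,s,u)$. It equals $u$ if $p(u)=0$. Hence $R_{p,c}(u)$ is continuous and nonnegative on $X\times[0,\bar c]\times[0,1]$, and it vanishes wherever $p$ does.

**Step 1: choice of the speed.** For $u\le\theta$ and $0\le c_1\le c_2\le\bar c$,

$$
P_{p,c_2}(u)-P_{p,c_1}(u)\ge(c_2-c_1)\int_\theta^1p\ge k(c_2-c_1).
$$

Also $P_{p,0}=W$, whose minimum on $[0,\theta]$ is $-k\bar c$. So there is exactly one $c=c(p)\in[0,\bar c]$ with

$$
\min_{[0,\theta]}P_{p,c}=0 . \tag{5}
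$$

The map $p\mapsto c(p)$ is bounded and has a closed graph, so it is continuous.

Write $R$ and $P$ for $R_{p,c(p)}$ and $P_{p,c(p)}$. By (5) and $P\ge W$, we have $P\ge0$ on $[0,1]$. Thus

$$
\Phi(p)=\sqrt{2P}
$$

defines a continuous map $\Phi:X\to C[0,1]$, with $\Phi(p)\ge p_0$ and $\Phi(p)(1)=0$.

**Step 2: $\Phi(p)$ is $L$-Lipschitz.** We have

$$
-P'(u)=f(u)+c\,p(u)-\gamma u+\int\varphi^p_{c\tau}(u)\,\mu(d\tau),
$$

and the last term is nondecreasing in $u$. By the choice of $L$, the function $y(u)=u-P'(u)/L^2$ is nondecreasing. Since $y(0)=R(0)/L^2\ge0$ and $y(1)=1$, it maps $[0,1]$ into $[0,1]$.

The monotonicity of $y$ also says that $P(u)-\frac12L^2u^2$ is concave. Hence, at $y=y(u)$,

$$
0\le P(y)\le P(u)+P'(u)(y-u)+\tfrac12L^2(y-u)^2=P(u)-\frac{P'(u)^2}{2L^2}.
$$

So $|(\sqrt{2P})'|\le L$ wherever $P>0$. By continuity, $\Phi(p)$ is $L$-Lipschitz. Therefore $\Phi(X)\subset X$.

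**Step 3: a fixed point gives a front.** By Schauder's theorem, a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. So there is $p\in X$ with $\frac12p^2=P$.

We have $p\ge p_0>0$ on $[\theta,1)$, and by (5), $p$ has a zero in $[0,\theta)$. Let $u_0$ be any such zero. Then $R(u_0)=0$. Also $P'(u_0)=0$, since $0\le P(u)\le\frac12L^2(u-u_0)^2$. Hence $f(u_0)=0$, which forces $u_0=0$. We conclude that

$$
p(0)=p(1)=0,\qquad p>0\ \text{ on }(0,1).
$$

Let $U'=p(U)$ with $U(0)=\theta$. As $p$ is Lipschitz, $U$ is defined on $\mathbb R$ and takes values in $(0,1)$. It satisfies $U'>0$, $U(-\infty)=0$, $U(+\infty)=1$ and $U'(\pm\infty)=0$. Finally, $p=\sqrt{2P}$ is $C^1$ on $(0,1)$, so $U\in C^2$ and

$$
U''=P'(U)=-f(U)-cU'-\int\big[U(z+c\tau)-U(z)\big]\mu(d\tau).
$$

This proves (a). ∎

## 3. Stability and uniqueness

Fix the front just constructed, and write $U_h=U(\cdot+h)$. In the coordinate $z=x-ct$, both (1) and (3) with $v=c$ read $\mathcal Lu=f(u)$, where

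$$
\mathcal Lw=w_t-w_{zz}-cw_z+\gamma w-\mathcal Iw,\qquad
\mathcal Iw(t,z)=\int w(t-\sigma\tau,\,z+c\tau)\,\mu(d\tau).
$$

Here $\sigma=1$ for (1) and $\sigma=0$ for (3). When $\sigma=0$ we put $u(t,z)=u(0,z)$ for $t<0$. Each $U_h$ is a stationary solution.

Let $S_t$ be convolution with $(4\pi t)^{-1/2}e^{-(z+ct)^2/4t}$. For any $K>0$ and $\Lambda=K+\gamma$, Duhamel's formula reads

$$
w(t)=e^{-\Lambda(t-s)}S_{t-s}w(s)+\int_s^te^{-\Lambda(t-r)}S_{t-r}\big[\mathcal Lw+Kw+\mathcal Iw\big](r)\,dr. \tag{6}
$$

**Lemma 1 (comparison).** *Let $u_1,u_2$ be bounded, with $u_1\le u_2$ for $t\le s$. Suppose that $\mathcal Lu_1\le f(u_1)$ and $\mathcal Lu_2\ge f(u_2)$ for $t>s$. Let $K$ be a Lipschitz constant of $f$ on an interval containing their values for $t\ge s$. Then $w=u_2-u_1$ satisfies*

$$
w(t)\ge e^{-\Lambda(t-s)}S_{t-s}w(s)\ge0\qquad(t>s).
$$

*Proof.* We have $\mathcal Lw\ge-K|w|$. By (6), the function $y(t)=\sup_{r\le t}\|\min(w(r),0)\|$ satisfies $y(t)\le(2K+\gamma)\int_s^ty$. Gronwall's inequality gives $w\ge0$. The integrand in (6) is then nonnegative. ∎

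Picard iteration and comparison with large constants show, as usual, that bounded Borel data determine a unique bounded solution. It is continuous for $t>0$.

### Brackets

For a bounded Borel function $q$ of time alone, put

$$
Nq(t)=q(t)+\int\Big(\int_{t-\sigma\tau}^tq(r)\,dr\Big)\mu(d\tau).
$$

On any interval where $q$ is Lipschitz, $(Nq)'=\mathcal Lq$ almost everywhere. For $\sigma=0$ we simply have $Nq=q$.

A *bracket* for a solution $u$ at time $s\ge0$ is a triple $(a,b,q)$, with numbers $a\le b$ and a bounded Borel function $q\ge0$ on $(-\infty,s]$, such that

$$
U_a(z)-q(t)\le u(t,z)\le U_b(z)+q(t)\qquad(t\le s,\ z\in\mathbb R).
$$

Its *width* is $d=b-a$ and its *error* is $E=Nq(s)$.

Choose $\beta>0$ and $\delta\in(0,\frac12)$ such that $f'\le-\beta$ within distance $2\delta$ of $0$ and of $1$. Since $U'$ has a positive minimum on $\{\delta\le U\le1-\delta\}$, there is $M>0$ with

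$$
f'(U(z)+y)\le\beta\,\big(MU'(z)-1\big)\qquad(z\in\mathbb R,\ |y|\le\delta). \tag{7}
$$

The next lemma reduces the error at the cost of some width. The one after it reduces the width at an arbitrarily small relative cost in error.

**Lemma 2.** *Let $(a,b,q)$ be a bracket at time $s$ with $E\le\delta$. Extend $q$ to $t>s$ by solving*

$$
q'=-(\beta+\gamma)q+\mathcal Iq \tag{8}
$$

*from the value $q(s)$. Let $J(t)=\beta\int_s^tq$ for $t\ge s$, and $J(t)=0$ for $t\le s$. Then $0\le q(t)\le Nq(t)=E-J(t)$ for $t\ge s$, and for all $t$,*

$$
\underline u:=U_{a-MJ(t)}-q(t)\ \le\ u\ \le\ U_{b+MJ(t)}+q(t)=:\overline u .
$$

*Proof.* Picard iteration in the variation of constants formula gives a nonnegative solution of (8), locally Lipschitz on $[s,\infty)$. Equation (8) says $\mathcal Lq=-\beta q$. So $Nq=E-J$, and in particular $q\le\delta$ for $t\ge s$.

Put $h=b+MJ(t)$. Since $U$ and $J$ are nondecreasing, $\mathcal I(U_{b+MJ})(t,z)\le\int U_h(z+c\tau)\,\mu(d\tau)$. By (2) and (7), for $t>s$,

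$$
\mathcal L\overline u\ \ge\ f(U_h)+MJ'U_h'-\beta q\ =\ f(U_h)+\beta(MU'_h-1)\,q\ \ge\ f(U_h+q).
$$

In the same way, $\mathcal L\underline u\le f(\underline u)$. Now apply Lemma 1. ∎

**Lemma 3.** *Given $B,\varepsilon>0$, there are $T\ge2$ and $\eta\in(0,1)$, independent of $u$, with the following property. In Lemma 2, suppose that $|a|,|b|\le B$, and write $J=J(s+T)$. Then there is a bracket $(\tilde a,\tilde b,\tilde q)$ at time $s+T$ with $\tilde q\ge q$ and*

$$
\tilde d=d-\eta d+2MJ,\qquad \tilde E\le E-J+\varepsilon\eta d,\qquad |\tilde a-a|,\ |\tilde b-b|\le\eta d+MJ. \tag{9}
$$

*Proof.* Since $m<\infty$, we can choose $\rho>0$ and $T\ge2$ with

$$
(1+m)\rho+\|U'\|\int(\tau-T+1)_+\,\mu(d\tau)\le\varepsilon. \tag{10}
$$

Choose $Z>B+M$ such that $U'(z)\le\rho$ for $|z|\ge Z-B-M$. Let $Q=[s+1,s+T]\times[-Z,Z]$.

At time $s$, the nonnegative gaps $\overline u-u$ and $u-\underline u$ add up to at least $U_b-U_a$. So one of them has integral over $[0,1]$ at least $\frac d2\min_{[-B,B+1]}U'$. Suppose it is $\overline u-u$; the other case is symmetric.

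For $t\ge s$, both $u$ and $\overline u$ take values in $[-1,2]$, so Lemma 1 applies with $K=\max_{[-1,2]}|f'|$. The heat kernel has a positive minimum on compact subsets of $\{t>0\}$. Hence there is $\eta=\eta(B,T,Z)\in(0,1)$ with

$$
\overline u-u\ge\eta d\,\|U'\|\quad\text{on }Q .
$$

It follows that $u\le U_{b+MJ}+q-\eta d\|U'\|\mathbf 1_Q$ for all $t\le s+T$.

Now lower the shift $b+MJ$ to $\tilde b=b+MJ-\eta d$. Both shifts lie in $[-B,B+M]$. So the profile drops by at most $\eta d\|U'\|$ everywhere, and by at most $\eta d\rho$ for $|z|\ge Z$. Therefore, for $t\le s+T$,

$$
u\le U_{\tilde b}+q+\eta d\,\omega,\qquad
\omega(t)=\begin{cases}\rho,&s+1\le t\le s+T,\\ \|U'\|,&t<s+1.\end{cases}
$$

By (10), $N\omega(s+T)\le\varepsilon$. Taking $\tilde a=a-MJ$ and $\tilde q=q+\eta d\,\omega$ gives (9). ∎

**Lemma 4.** *Every front-like solution has, at some time, a bracket with $E\le\delta/2$.*

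*Proof.* For $t>0$, let $\ell(t)$ be either $\sup_zu(t,z)$ or $\limsup_{z\to-\infty}u(t,z)$. For $t\le0$, put $\ell(t)=\alpha$, a constant upper bound for the same quantity on $t\le 0$. We take $\alpha>1$ in the first case and $\alpha\in(0,\theta)$ in the second, so that $f(\alpha)<0$.

Let $K$ be a Lipschitz constant of $f$ on an interval containing $\alpha$ and the range of $u$. Then $f(y)+Ky$ is nondecreasing there. By (6) and Fatou's lemma,

$$
\ell(t)\le e^{-\Lambda t}\alpha+\int_0^te^{-\Lambda(t-r)}\big[f(\ell)+K\ell+\mathcal I\ell\big](r)\,dr. \tag{11}
$$

The constant $\alpha$ satisfies the reverse inequality, so the Gronwall argument of Lemma 1 gives $\ell\le\alpha$.

Let $\ell^*=\limsup_{t\to\infty}\ell(t)$. Fatou's lemma in (11) gives $\Lambda\ell^*\le f(\ell^*)+\Lambda\ell^*$, that is, $f(\ell^*)\ge0$. Hence $\ell^*\le1$ in the first case. In the second case $\ell^*\le\alpha<\theta$, so $\ell^*\le0$. Symmetrically, as $t\to\infty$, the lower limit of $\inf_zu$ is at least $0$, and that of $\liminf_{z\to+\infty}u$ is at least $1$.

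For $h\ge0$, define

$$
q_h(t)=\sup_z\max\{0,\ u-U_h,\ U_{-h}-u\}\quad(t>0),\qquad q_h(t)=\|u\|+1\quad(t\le0).
$$

Then $(-h,h,q_h)$ is a bracket at every time. As $h\to\infty$, $q_h$ decreases to a function $q_\infty$ which, for $t>0$, satisfies

$$
q_\infty\le\max\Big\{0,\ \sup_zu-1,\ \limsup_{z\to-\infty}u,\ -\inf_zu,\ 1-\liminf_{z\to+\infty}u\Big\}.
$$

So $q_\infty(t)\to0$ as $t\to\infty$. By $m<\infty$ and dominated convergence, $Nq_\infty(s)<\delta/2$ for some large $s$. By dominated convergence again, $Nq_h(s)<\delta/2$ for large $h$. ∎

### Proof of (b), (c) and (d)

**Lyapunov stability.** If the data lie within $\epsilon\le\delta/(1+m)$ of $U$, then $(0,0,\epsilon)$ is a bracket at time $0$ with $E\le(1+m)\epsilon$. Lemma 2 gives

$$
\|u(t)-U\|\le(1+M\|U'\|)(1+m)\,\epsilon\qquad(t\ge0).
$$

**Convergence.** Let $u$ be front-like, and let $(a_0,b_0,q_0)$ be a bracket at a time $s_0$ with $E_0\le\delta/2$. For any bracket, put

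$$
V=d+3ME.
$$

Take $B>\max(|a_0|,|b_0|)+2V_0$ and $\varepsilon=\min\{\frac1{6M},\frac\delta{2B}\}$. Apply Lemma 3 repeatedly, obtaining brackets $(a_n,b_n,q_n)$ at the times $s_n=s_0+nT$. With $g_n=\eta d_n+MJ_n$, (9) gives

$$
V_{n+1}\le V_n-\tfrac12g_n,\qquad E_{n+1}\le E_n+\varepsilon g_n,\qquad |a_{n+1}-a_n|,\ |b_{n+1}-b_n|\le g_n. \tag{12}
$$

After $n$ steps we thus have $\sum_{j<n}g_j\le2V_0$. This gives $|a_n|,|b_n|\le B$ and $E_n\le\delta$, so the iteration never stops.

The tails $r_n=\sum_{j\ge n}g_j$ satisfy $r_n\le2V_n$ and $r_n\to0$. Also $d_n\le g_n/\eta\to0$. So $a_n$ and $b_n$ converge to a common limit $\xi$, and both lie within $r_n$ of it. For $t\in[s_n,s_{n+1}]$, Lemma 2 gives

$$
\|u(t)-U_\xi\|\le2\|U'\|\,r_n+q_n(t).
$$

By (8), $q_j'\ge-(\beta+\gamma)q_j$ after time $s_j$. Also $q_{n+1}(s_{n+1})\ge q_n(s_{n+1})$. Hence $q_{n+1}\ge e^{-2(\beta+\gamma)T}q_n(t)$ on $[s_{n+1},s_{n+2}]$, and so

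$$
r_n\ge MJ_{n+1}\ge M\beta Te^{-2(\beta+\gamma)T}q_n(t).
$$

Thus $\|u(t)-U_\xi\|\le Cr_n$ on $[s_n,s_{n+1}]$, with $C$ independent of $n$. This proves (4) for both equations, and completes (c).

**The rate for $\sigma=0$.** Here (8) reads $q'=-\beta q$, so $J_n=(1-e^{-\beta T})E_n$. Hence

$$
g_n\ge2\lambda V_n,\qquad\text{where }2\lambda=\min\{\eta,\ \tfrac13(1-e^{-\beta T})\}.
$$

By (12), $r_n\le2V_n\le2(1-\lambda)^nV_0$. This is exponential convergence with rate $\kappa=\lambda/T$, which depends on $u$ only through $B$.

To remove that dependence, translate so that $\xi=0$, and restart at a time $s_0$ with $\|u(s_0)-U\|\le\delta/2$. Since $Nq=q$, there is then a bracket with $a_0=b_0=0$ and $E_0\le\delta/2$. So $B=3M$ is admissible for every $u$. This proves (d).

**Uniqueness.** Let $(c_1,\widetilde U)$ be any front. Then $\widetilde U(x-c_1t)$ is a front-like solution of (1). By (c), there is $\xi$ with

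$$
\big\|\widetilde U(\cdot+(c-c_1)t)-U_\xi\big\|\to0 .
$$

If $c_1\ne c$, the first function tends pointwise to a constant, which is impossible. Hence $c_1=c$ and $\widetilde U=U_\xi$. This proves (b). ∎

**Remark (no exponential rate in (c)).** Take $\sigma=1$ and data $U+\epsilon$ with small $\epsilon>0$. By Lemma 1, $w=u-U\ge0$. The expression in square brackets in (6) is then at least $\mathcal Iw(r)\ge\epsilon\,\mu([r,\infty))$. So $w(t,z)\ge\epsilon e^{-\Lambda}\mu([t,\infty))$ for $t\ge1$. Letting $z\to\infty$ gives, for every $\xi$,

$$
\|u(t)-U_\xi\|\ge\epsilon e^{-\Lambda}\mu([t,\infty)).
$$

Thus convergence for the memory equation is not exponential when the kernel has an algebraic tail, which the hypotheses of [MR] allow.
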